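\documentclass[3p,times,twocolumn]{elsarticle}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{frontmatter}

\title{Quenching of sign-weighted tagged b-jets at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the flavor sign of the b-quark removes gluon splitting from B-meson-tagged b-jet production in heavy ion collisions. Tagging alone raises the fraction of jets initiated by prompt b-quarks to $70$--$80\%$. In the opposite-sign minus same-sign cross section, every channel with a gluon on either side cancels. This holds to all orders in the strong coupling and in opacity, given collinear factorization and a charge-symmetric plasma. In color-averaged parton cascades the prompt fraction is then exactly $100\%$. In full QCD a light-quark remainder survives in the medium at relative order $\alpha_s^3$; a conservative estimate of the remainder in p+p collisions is below $1\%$. No kinematic selection gives such a model-independent cancellation. We derive a sum rule that yields the nuclear modification of prompt b-jets without trigger bias, and inequalities that tie the momentum imbalance shift to the suppression of the jet and of the meson.
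\end{abstract}

\end{frontmatter}

\section{Introduction}

Jet quenching at RHIC and the LHC probes the interaction of energetic partons with the quark-gluon plasma (QGP). Heavy flavor adds a handle on the parton mass, since the dead cone should reduce the radiative energy loss of a b-quark~\cite{DK}. Inclusive b-jets, whose suppression has been measured by CMS and ATLAS~\cite{CMSb,ATLASb}, test this expectation only indirectly. Most of them are initiated by gluons or light quarks that create a $b\bar b$ pair later in the shower~\cite{HKV}. Their attenuation therefore mixes mass and color charge effects.

Xing, Huang, Kang and Vitev addressed this problem by tagging~\cite{Xing,HKVX}. They found that the prompt b-quark fraction grows from $10$--$20\%$ for inclusive b-jets to about $50\%$ with a photon tag and $70$--$80\%$ with an away-side B-meson. Back-to-back b-jet pairs give a similar enrichment~\cite{CMSbb,KRVY}. Flavored jet definitions~\cite{BSZ,Gauld} reject pairs that stay inside one jet, and angular selections separate the production topologies further~\cite{Ilten,OC}. All of these methods select events, and all leave a gluon-initiated component. Its quenching has to be modeled, which is difficult because the medium also modifies the $g\to Q\bar Q$ splitting itself~\cite{Attems}.

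In this paper we eliminate that component by weighting each event with the product of the flavor signs of the tag and the jet. Sign subtraction is an old idea. It is used for $W$+charm production~\cite{CDF}, heavy flavor lepton pairs~\cite{PHENIX} and balance functions~\cite{BDP}, including recent Pythia studies of beauty hadrons in p+p collisions~\cite{Pardo}. Opposite- and same-sign muon pairs have been measured in Pb+Pb collisions~\cite{ATLASmu}. The vanishing mean charge of a gluon jet is familiar from jet charge studies~\cite{LVcharge}, and heavy quark number conservation underlies the flavor flux correlators of Ref.~\cite{LM}. What we add is an all-order statement of which channels survive in a quenched tagged b-jet cross section, the size of the remainder, and the consequences for b-quark energy loss. All results are analytic.

\section{Quenching of sign-weighted b-jets}

We consider a b-hadron of transverse momentum $p_B$ and an away-side jet of radius $R$ and transverse momentum $p_J$. The tag has weight $u=+1$ if it contains a $b$ and $u=-1$ if it contains a $\bar b$. The jet has a weight $v$ that changes sign under $b\leftrightarrow\bar b$, for example its net number $n_b-n_{\bar b}$ or the sign of its leading b-hadron. Summing over all tag--jet pairs, we define
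\begin{equation}
S(p_B,p_J)=-\sum_{u,v}uv\,\frac{d\sigma_{uv}}{dp_B\,dp_J}\,.
\label{def}
\end{equation}
For unit weights this is the opposite-sign minus the same-sign cross section. In A+A collisions it is taken per binary collision. Jet finding, background subtraction and cuts are blind to the signs.

We make two assumptions.

(i) {\it Factorization.} Up to power corrections in $R$ and $m_b/p_T$,
\begin{equation}
S=-\sum_{i,j}H_{ij}\otimes\big\langle A_i^B\,A_j^J\big\rangle_\Gamma\,.
\label{fact}
\end{equation}
Here $H_{ij}(\hat p_1,\hat p_2)$ is the cross section, including nuclear parton densities, for producing parton $i$ on the tag side and parton $j$ on the jet side. The response $A_i^B(p_B|\hat p_1;\Gamma)$ is the $u$-weighted density of tags from parton $i$, and $A_j^J(p_J|\hat p_2;\Gamma)$ is the $v$-weighted density of jets from parton $j$. The symbol $\otimes$ denotes integration over the parton momenta. The variable $\Gamma$ collects the production point and the temperature and flow fields of the event. The two sides share $\Gamma$, and are independent once it is fixed.

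(ii) {\it Charge symmetry.} At fixed $\Gamma$, the state $\varrho_\Gamma$ of the medium seen by either side is invariant under charge conjugation $C$.

Equation~(\ref{fact}) has not been proved in QCD for A+A collisions. It is the two-sided form of the hypothesis commonly used for jet quenching~\cite{KRV,LV,QRSZ}, and it contains the energy loss convolution of Refs.~\cite{Xing,HKVX} as a special case. Assumption (ii) is accurate at the LHC, where the baryon chemical potential is about 1~MeV~\cite{ALICE}. We assume nothing about the strength or mechanism of the energy loss. As in Ref.~\cite{Xing}, a contribution is called prompt if the initiating partons $i$ and $j$ are b-quarks or antiquarks.

\paragraph{Cancellation of the gluon channels}
On either side the response is
\begin{equation}
A_i={\rm Tr}\big[\varrho_\Gamma\,O_i^\dagger(\hat p)\,M(p)\,O_i(\hat p)\big]\,,
\label{op}
\end{equation}
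with color and spin summed and a normalization common to $i$ and $\bar\imath$. The gauge-invariant collinear field $O_i$ creates the parton. The Heisenberg operator $M(p)$ counts the final tags or jets of momentum $p$ with their weights.

Conjugation commutes with the QCD Hamiltonian, preserves all momenta and reverses the weights. Therefore $CMC^\dagger=-M$. It maps the quark field to the antiquark field, up to a unitary rotation of the summed indices. It acts on the gluon field matrix as ${\cal A}_\mu\to-{\cal A}_\mu^T$, so each color component of $O_g$ goes into itself up to a sign, which appears twice in Eq.~(\ref{op}). Inserting $C^\dagger C=1$ between the factors and using (ii), we obtain $A_i=-A_{\bar\imath}$. Thus
\begin{equation}
A_g=0\,,\qquad A_{\bar a}=-A_a
\label{odd}
\end{equation}
for every quark flavor $a$, every momentum and every $\Gamma$. No expansion was made. Equation~(\ref{odd}) includes multiple scattering, color coherence, medium-induced $b\bar b$ creation, recoil and hadronization. It also covers splittings that leave only one member of the pair inside the jet.

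Since Eq.~(\ref{odd}) holds before the average over $\Gamma$, geometric correlations between the two sides do not spoil it. Substitution in Eq.~(\ref{fact}) gives our main result,
\begin{equation}
S=H^-_{bb}\otimes\big\langle A_b^B A_b^J\big\rangle_\Gamma+S_{bq}+S_{qq}\,,
\label{main}
\end{equation}
where
\begin{align}
H^-_{aa'}&=H_{a\bar a'}+H_{\bar a a'}-H_{aa'}-H_{\bar a\bar a'}\,,\nonumber\\
S_{bq}&=\sum_q\Big[H^-_{bq}\otimes\langle A_b^BA_q^J\rangle_\Gamma
+H^-_{qb}\otimes\langle A_q^BA_b^J\rangle_\Gamma\Big],\nonumber\\
S_{qq}&=\sum_{q,q'}H^-_{qq'}\otimes\langle A_q^BA_{q'}^J\rangle_\Gamma\,,
\label{rem}
\end{align}
and $q,q'$ run over $u,d,s,c$. The $gg$ and $qg$ final states have disappeared, and so has flavor excitation, $bg\to bg$, followed by gluon splitting.

The cancellation is stable against a small violation of (ii), of size $\delta$. Then $A_g$ and $A_a+A_{\bar a}$ are of order $\delta$. Each gluon term in Eq.~(\ref{fact}) contains $A_g$ times a second small factor: $\delta$, the light-quark response $A_q$, or the hard asymmetry $H_{bg}-H_{\bar bg}$.

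\paragraph{The light-quark remainder}
Consider first a color-averaged cascade. By this we mean a Markov evolution at fixed $\Gamma$ whose rates and fragmentation probabilities are unchanged when all $b$ and $\bar b$ are interchanged and the light partons are left alone. The rates may depend in any way on energy, mass and position. This class contains collinear showers with leading-order vacuum and medium-induced kernels, elastic scattering, and the quenching weights of Ref.~\cite{Xing}.

Take any history that starts from a light quark, and interchange $b$ and $\bar b$ throughout. The initial state and each transition probability are unchanged. The new history therefore has the same probability and momenta as the old one, and the opposite weight. Hence $A_q=0$, and
\begin{equation}
S=H^-_{bb}\otimes\big\langle A_b^B A_b^J\big\rangle_\Gamma\,.
\label{pure}
\end{equation}
In all such models the prompt fraction is exactly $100\%$.

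In full QCD, interchanging only $b$ and $\bar b$ is not a symmetry. A light quark needs two powers of $\alpha_s$ to create the pair, through $q\to qb\bar b$. In vacuum at this order, the cut b-quark loop has two gluon vertices and is symmetric in the $b$ and $\bar b$ momenta. An odd weight thus requires a third vertex, and $A_q={\cal O}(\alpha_s^3)$. This is the Furry-theorem mechanism behind the sea quark asymmetry of Ref.~\cite{Catani}. A medium can supply the third gluon. Indeed, the color correlators in the $qb\bar b$ state are unequal, $T_q\!\cdot\!T_b=-1/3$ and $T_q\!\cdot\!T_{\bar b}=-7/6$. Counting medium insertions as order one, we can only conclude that $A_q={\cal O}(\alpha_s^2)$.

The mixed term has a further suppression. At Born level $b$ and $\bar b$ scatter identically off a light quark, so $H^-_{bq}\propto(b-\bar b)(q-\bar q)$ in terms of parton densities. This vanishes for a radiatively generated bottom sea, whose asymmetry starts at ${\cal O}(\alpha_s^3)$~\cite{Catani}. Hence $H^-_{bq}/H^-_{bb}={\cal O}(\alpha_s)$. Relative to the prompt term, and up to logarithms, we find in the medium
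\begin{equation}
S_{bq}={\cal O}(\alpha_s^3)\,,\qquad S_{qq}={\cal O}(\alpha_s^4)\,.
\label{orders}
\end{equation}
In vacuum the orders are $\alpha_s^4$ and $\alpha_s^6$.

Since $H^-_{bb}$ is numerically small, we should also check the coefficients. We do so for p+p collisions with both partons at midrapidity. There the squared Born matrix elements~\cite{Owens}, with the coupling removed, are
\begin{center}
\begin{tabular}{llll}
$gg\to b\bar b$ & $7/48$ & $qq\to qq$ & $88/27$\\
$q\bar q\to b\bar b$ & $2/9$ & $q\bar q\to q\bar q$ & $70/27$\\
$qq'\to qq'$ & $20/9$ & $qg\to qg$ & $55/9$\\
$gg\to gg$ & $243/8$ & &
\end{tabular}
\end{center}
Summing over both beams and dropping a common factor gives
\begin{equation}
H^-_{bb}=\frac{7}{24}\,g^2+\frac89\sum_a a\bar a+\frac{80}{27}\,b^2\ \ge\ \frac{7}{24}\,g^2\,.
\label{born}
\end{equation}
Let $\Sigma=\sum_q(q+\bar q)$. The sum of the unsigned $b$--light kernels is $(160/9)\,b\Sigma$. The sum of the unsigned light--light kernels is at most $(40/9)\Sigma^2+4H^-_{bb}$. Here the two terms come from gluon exchange and from pair creation, and the omitted interference, $\sum_q[16q\bar q-32(q^2+\bar q^2)]/27$, is negative.

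We bound $|A_q|$ by the unsigned response, which amounts to assuming the largest possible asymmetry. For a parton spectrum $\propto\hat p^{-5}$ and fixed $\sqrt{p_Bp_J}$, each side enters through its moment $\int d\xi\,\xi^2$ in the momentum fraction $\xi$. Let $\rho_q$ and $\rho_g$ be these moments of the unsigned light-quark and gluon responses, divided by that of $A_b$. The leading-logarithmic evolution equations with five flavors give
\begin{equation}
\frac{d\rho_q}{dt}=\frac79\,\rho_g\,,\quad
\frac{d\rho_g}{dt}=-\frac{139}{45}\,\rho_g+\frac{7}{30}\,(1+5\rho_q)\,.
\label{evol}
\end{equation}
We used the moments $\gamma_{gq}=7/9$, $\gamma_{qg}=7/60$, $\gamma_{qq}=-25/9$ and $\gamma_{gg}=-88/15$. The evolution variable is $t=(6/23)\ln[\alpha_s(m_b)/\alpha_s(p_T)]$, and $\rho_q=\rho_g=0$ at $t=0$. Both functions are non-negative, so dropping the damping term can only increase them. This gives
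\begin{equation}
\rho_q\le\frac{\cosh\kappa t-1}{5}\,,\qquad \kappa^2=\frac{49}{54}\,.
\end{equation}
At $p_T=100$~GeV we have $t\simeq0.17$ and $\rho_q<2.7\times10^{-3}$. The same bound holds for a jet with $v=n_b-n_{\bar b}$. Splittings inside the cone preserve $v$, so its evolution starts only at $p_TR>m_b$.

Denoting the prompt term by $S_{bb}$, we obtain
\begin{align}
\frac{|S_{qq}|}{S_{bb}}&\le\left(\frac{320}{21}\frac{\Sigma^2}{g^2}+4\right)\rho_q^2\simeq1.4\times10^{-4}\,,\nonumber\\
\frac{|S_{bq}|}{S_{bb}}&\le\frac{1280}{21}\,\frac{b\Sigma}{g^2}\,\eta\,\rho_q\simeq8\times10^{-3}\,\eta\,.
\label{bound}
\end{align}
The numbers use the representative ratios $\Sigma/g=1$ and $b/g=0.05$. The factor $\eta\le1$ is the ratio of the signed to the unsigned $b$--light kernel, and it is zero at Born level. The remainder is below $1\%$ even for $\eta=1$. These are leading-logarithmic estimates for the baseline; we have not evaluated $\rho_q$ in the medium.

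As a check, Eq.~(\ref{evol}) gives $\rho_g\simeq0.03$. Using this on both sides, the unsigned $gg$ and $bg$ channels are $(729/7)\rho_g^2\simeq0.1$ and $(3520/21)(b/g)\rho_g\simeq0.25$ of the $gg\to b\bar b$ signal. Together they make up about a quarter of the unsigned sample, which is the size of the background found with Pythia~\cite{HKVX}.

\paragraph{Necessity of the signs}
Let $\omega_1$ and $\omega_2$ be the final states on the two sides and $\bar\omega_1,\bar\omega_2$ their conjugates. Suppose that an event weight $W(\omega_1,\omega_2)$ removes the $gg$ channel for every $C$-symmetric gluon response. Choosing responses concentrated on $\{\omega_1,\bar\omega_1\}$ and $\{\omega_2,\bar\omega_2\}$ gives
\begin{align}
&W(\omega_1,\omega_2)+W(\bar\omega_1,\omega_2)\nonumber\\
&\qquad+W(\omega_1,\bar\omega_2)+W(\bar\omega_1,\bar\omega_2)=0\,.
\end{align}
If $W\ge0$, then $W=0$. No cut or positive reweighting can therefore remove the gluons in a model-independent way.

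For general $W$, this equation says that the part even on both sides vanishes. The Born signal is invariant under conjugating both sides together, so it does not see the parts that are even on one side and odd on the other. Only the part odd on both sides remains, and Eq.~(\ref{def}) is of this type. A photon is its own conjugate and admits no odd weight, so the photon-tagged channel cannot be purified in this way.

\paragraph{Nuclear modification factor}
Let the tag sum run over all b-hadron species and all momenta in the recoil region. Then $\int dp\,M(p)$ is the net bottom number, which the strong interaction conserves. Provided the tags remain within the angular acceptance,
\begin{equation}
\int_0^\infty dp_B\,A_i^B(p_B|\hat p;\Gamma)=\delta_{ib}-\delta_{i\bar b}
\end{equation}
in any medium. Integrating Eq.~(\ref{main}) removes $S_{qq}$ and the second term of $S_{bq}$ exactly. Up to the first term of $S_{bq}$, we are left with
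\begin{equation}
\int dp_B\,S=\int d\hat p\;h(\hat p)\,\big\langle A_b^J(p_J|\hat p;\Gamma)\big\rangle_\Gamma\,,
\label{sum}
\end{equation}
where $h(\hat p)=\int d\hat p_1\,H^-_{bb}(\hat p_1,\hat p)$. The energy loss on the tag side has dropped out, and with it the bias on the production point. The ratio of Eq.~(\ref{sum}) in A+A and p+p collisions is the single-jet $R_{AA}$ of prompt b-quarks. In practice the tag threshold must be low enough that few recoiling b-quarks end below it.

The same construction applies to charm, for which only the last term of Eq.~(\ref{born}) changes. Sign-weighted b- and c-jets thus compare two quarks with the same color charge, the same geometry and nearly the same spectrum. This isolates the mass effect.

\paragraph{Momentum imbalance}
We now specialize to the energy loss picture of Refs.~\cite{Xing,HKVX}. The medium rescales the tag and jet momenta by
\begin{equation}
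x_B=1-\epsilon\,,\qquad x_J=1-(1-f)\,\epsilon'\,,
\end{equation}
where $f\in[0,1]$ is the fraction of the radiated energy that stays in the cone. By Eq.~(\ref{pure}), both $\epsilon$ and $\epsilon'$ follow the b-quark quenching weight. The color-octet weights and the effective parent mass, varied between $m_b$ and $2m_b$ in Ref.~\cite{Xing}, are no longer needed.

For this part only, we take the joint distribution of $x_B$ and $x_J$ to be independent of momentum, with arbitrary correlations. We neglect nuclear parton density effects and use a power-law baseline, as in the quenching weight method~\cite{BDMS}:
\begin{equation}
S^{pp}\,dp_B\,dp_J=p_B^{-\nu}\,\phi(z)\,d\ln p_B\,d\ln z\,,
\end{equation}
with $z=p_J/p_B$. All moments below are assumed finite.

The medium shifts $\ln p_B$ by $\ln x_B$ and $\ln z$ by $\ln(x_J/x_B)$. Hence $\phi^{AA}(z)=\langle x_B^\nu\,\phi(zx_B/x_J)\rangle$, and the Mellin transform $\tilde\phi(s)=\int d\ln z\,z^s\phi(z)$ obeys
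\begin{equation}
\tilde\phi^{AA}(s)=\tilde\phi(s)\,\big\langle x_B^{\nu-s}x_J^s\big\rangle\,.
\label{mellin}
\end{equation}
Select events at fixed $p_B^{1-k}p_J^k$, so that $k=0$ is a meson trigger and $k=1$ is a jet trigger. The distribution of $\ln z$ is then proportional to $z^{k\nu}\phi(z)$. The yield is proportional to $\tilde\phi(k\nu)$, and the mean and variance of $\ln z$ are the first two derivatives of $\ln\tilde\phi$ at $s=k\nu$. Equation~(\ref{mellin}) gives
\begin{align}
R_{AA}(k)&=\big\langle x_B^{(1-k)\nu}x_J^{k\nu}\big\rangle\,,\nonumber\\
\Delta(k)&\equiv\langle\ln z\rangle^{AA}-\langle\ln z\rangle^{pp}
=\frac1\nu\frac{d\ln R_{AA}}{dk}\,.
\end{align}
The endpoints $R_B=\langle x_B^\nu\rangle$ and $R_J=\langle x_J^\nu\rangle$ are the prompt meson and jet suppression factors.

The derivative $\nu^{-1}d\Delta/dk$ is the variance of $\ln(x_J/x_B)$ under the positive weight $x_B^{(1-k)\nu}x_J^{k\nu}$. It also equals the change in the variance of $\ln z$, so the medium cannot narrow that distribution. Since $\Delta$ is non-decreasing and $\int_0^1\Delta\,dk=\nu^{-1}\ln(R_J/R_B)$, we find
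\begin{equation}
\Delta(0)\ \le\ \frac1\nu\ln\frac{R_J}{R_B}\ \le\ \Delta(1)\,.
\label{ineq}
\end{equation}
This argument needs a single channel. In an unsigned sample the flavor fractions depend on $k$, and Eq.~(\ref{mellin}) does not hold.

After averaging over the geometry, $\epsilon$ and $\epsilon'$ have the same distribution. Since $x_J\ge1-\epsilon'$, we have $R_J\ge R_B$. At fixed jet momentum the imbalance therefore shifts upward, by at least $\nu^{-1}\ln(R_J/R_B)$. At fixed meson momentum it need not: $f=0$ gives $R_J=R_B$ and $\Delta(0)\le0$. Reference~\cite{Xing} found a small up-shift numerically for particular cuts. Equation~(\ref{ineq}) identifies the trigger for which an up-shift is guaranteed, and involves only measurable quantities.

\paragraph{Sign determination}
A reconstructed $B^\pm$ provides the tag sign directly. The jet sign can be taken from a decay muon, as was done by LHCb~\cite{LHCb}. A charge-symmetric wrong-sign probability, for example from $B^0$ mixing, keeps $M$ odd and so preserves Eq.~(\ref{odd}). If this probability $w$ is constant, it multiplies $S$ by $D=1-2w$. This factor cancels in $R_{AA}$ when it is the same in both collision systems, and must otherwise be calibrated. The price is statistical. For $N$ pairs with unit weights and prompt fraction $r$, the signal is $DrN$ and its fluctuation is at most about $\sqrt N$. The relative error is thus about $1/(Dr\sqrt N)$.

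\section{Summary}

We have shown that the opposite-sign minus same-sign cross section for B-meson-tagged b-jets contains no gluon-initiated contribution. Given factorization and a charge-symmetric plasma, this is true to all orders in $\alpha_s$ and in opacity. In color-averaged cascades, including the formalism in which tagging gave $70$--$80\%$, the prompt b-quark fraction becomes exactly $100\%$. In full QCD the light-quark remainder is of relative order $\alpha_s^3$ in the medium, and we estimate it to be below $1\%$ in the p+p baseline. No positive event selection achieves the cancellation independently of the medium model.

The sign-weighted cross section then depends on the medium only through the response of a b-quark, up to that remainder. Its integral over the tag gives the prompt b-jet $R_{AA}$ without trigger bias. For scale-invariant spectra and losses, its imbalance shift is bounded by the ratio of the jet and meson suppression factors. Numerical predictions for a hydrodynamic medium and a detector-level sensitivity study remain to be done.

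\begin{thebibliography}{99}
\bibitem{DK} Yu.~L.~Dokshitzer, D.~E.~Kharzeev, Phys. Lett. B 519 (2001) 199.
\bibitem{CMSb} CMS Collaboration, Phys. Rev. Lett. 113 (2014) 132301.
\bibitem{ATLASb} ATLAS Collaboration, arXiv:2204.13530.
\bibitem{HKV} J.~Huang, Z.-B.~Kang, I.~Vitev, Phys. Lett. B 726 (2013) 251.
\bibitem{Xing} H.~Xing, J.~Huang, Z.-B.~Kang, I.~Vitev, arXiv:1509.05126.
\bibitem{HKVX} J.~Huang, Z.-B.~Kang, I.~Vitev, H.~Xing, arXiv:1505.03517.
\bibitem{CMSbb} CMS Collaboration, JHEP 03 (2018) 181.
\bibitem{KRVY} Z.-B.~Kang, J.~Reiten, I.~Vitev, B.~Yoon, arXiv:1810.10007.
\bibitem{BSZ} A.~Banfi, G.~P.~Salam, G.~Zanderighi, JHEP 07 (2007) 026.
\bibitem{Gauld} R.~Gauld, A.~Ratti, M.~Wiesemann, G.~Zanderighi, arXiv:2609.17812.
\bibitem{Ilten} P.~Ilten, N.~L.~Rodd, J.~Thaler, M.~Williams, arXiv:1702.02947.
\bibitem{OC} M.~O'Riordan, P.~Christiansen, arXiv:2611.11422.
\bibitem{Attems} M.~Attems et al., arXiv:2203.11241.
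\bibitem{CDF} CDF Collaboration, Phys. Rev. Lett. 100 (2008) 091803.
\bibitem{PHENIX} PHENIX Collaboration, arXiv:1311.1427.
\bibitem{BDP} S.~A.~Bass, P.~Danielewicz, S.~Pratt, Phys. Rev. Lett. 85 (2000) 2689.
\bibitem{Pardo} I.~Pardo Zambrana, P.~Veen, K.~K.~Vos, P.~Christakoglou, arXiv:2611.27786.
\bibitem{ATLASmu} ATLAS Collaboration, Phys. Rev. Lett. 132 (2024) 202301.
\bibitem{LVcharge} H.~T.~Li, I.~Vitev, Phys. Rev. D 101 (2020) 076020.
\bibitem{LM} K.~Lee, I.~Moult, arXiv:2609.13366.
\bibitem{KRV} Z.-B.~Kang, F.~Ringer, I.~Vitev, Phys. Lett. B 769 (2017) 242.
\bibitem{LV} H.~T.~Li, I.~Vitev, JHEP 07 (2019) 148.
\bibitem{QRSZ} J.-W.~Qiu, F.~Ringer, N.~Sato, P.~Zurita, Phys. Rev. Lett. 122 (2019) 252301.
\bibitem{ALICE} ALICE Collaboration, Phys. Rev. Lett. 133 (2024) 092301.
\bibitem{Catani} S.~Catani, D.~de Florian, G.~Rodrigo, W.~Vogelsang, Phys. Rev. Lett. 93 (2004) 152003.
\bibitem{Owens} J.~F.~Owens, Rev. Mod. Phys. 59 (1987) 465.
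\bibitem{BDMS} R.~Baier, Yu.~L.~Dokshitzer, A.~H.~Mueller, D.~Schiff, JHEP 09 (2001) 033.
\bibitem{LHCb} LHCb Collaboration, arXiv:1406.4789.
\end{thebibliography}

\end{document}
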